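\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\dim_{\mathrm{A}}}
\newcommand{\qad}{\dim_{\mathrm{qA}}}
\newcommand{\as}{\dim^{\theta}_{\mathrm{A}}}
\newcommand{\ubd}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{A characterisation of the Assouad dimensions of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $1\leq k<d$. We show that a function $\phi\colon G(k,d)\to[0,k]$ gives the Assouad dimensions of the orthogonal projections of some compact set in $\R^d$ if and only if $\{\phi\geq s\}$ is a $G_\delta$ set for every $s$. This solves a problem of Fraser and K\"aenm\"aki, who showed that upper semi-continuity is sufficient in the plane. We also determine the possible sets of exceptional directions in the plane, and characterise the positive functions which arise for the quasi-Assouad dimension. Finally, we construct a compact set for which Marstrand's theorem fails at every point of the Assouad spectrum, answering a question of Falconer, Fraser and K\"aenm\"aki.
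\end{abstract}

\section{Assouad dimensions of projections}

Write $G(k,d)$ for the space of $k$-dimensional subspaces of $\R^d$ and $\pi_V$ for the orthogonal projection onto $V$. By the theorems of Marstrand \cite{marstrand} and Mattila \cite{mattila}, the projections $\pi_VF$ of a Borel set $F$ have the same Hausdorff dimension for almost all $V\in G(k,d)$. The packing and box dimensions share this property; see the survey \cite{survey}. For the Assouad dimension there is only a lower bound: every non-empty $F\subseteq\R^d$ satisfies
\begin{equation}\label{lower}
\ad\pi_VF\ \geq\ \min\{k,\ad F\}
\end{equation}
for almost all $V\in G(k,d)$. This is due to Fraser and Orponen \cite{fraserorponen} in the plane and to Fraser \cite{fraser} in general. In the plane, Orponen \cite{orponen} proved that the exceptions to \eqref{lower} form a set of Hausdorff dimension zero, and Wu \cite{wu} proved that there are at most countably many.

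Fraser and Orponen also discovered that $\ad\pi_VF$ need not be almost surely constant. Fraser and K\"aenm\"aki \cite{FK} then proved that every upper semi-continuous function $G(1,2)\to[0,1]$ has the form $V\mapsto\ad\pi_VF$ for a compact set with $\ad F=0$. They observed that some other functions occur, but not all, and asked for a description of those that do; see also \cite[Section 17.8]{book}. To our knowledge their theorem has not been extended since. In this article we give the description, for all $k$ and $d$.

Less is known about the Assouad spectrum and the quasi-Assouad dimension. Falconer, Fraser and K\"aenm\"aki \cite{FFK} recently constructed unbounded planar sets for which these dimensions of the projections are not almost surely constant. They left the case of bounded sets open, and we treat this too.

We end the introduction with the definitions. Let $B(x,R)$ denote a closed ball, and let $N_r(E)$ be the least number of closed balls of radius $r$ which cover $E$. The \emph{Assouad dimension} $\ad E$ is the infimum of those $t\geq0$ for which there is a constant $C$ with
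\[
N_r\big(B(x,R)\cap E\big)\ \leq\ C(R/r)^t
\]
for all $x\in E$ and $0<r<R$. Given $\theta\in(0,1)$, requiring this only when $R<1$ and $r=R^{1/\theta}$ defines the \emph{Assouad spectrum} $\as E$ of Fraser and Yu \cite{fraseryu}. Requiring it when $R<1$ and $r\leq R^{1/\theta}$, and then letting $\theta\to1$, defines the \emph{quasi-Assouad dimension} $\qad E$ of L\"u and Xi \cite{luxi}. For bounded sets, $\ubd E\leq\as E\leq\qad E\leq\ad E$, where $\ubd E$ is the upper box dimension.

\section{Results}

We give $G(d)=\bigcup_{k=1}^dG(k,d)$ the metric $\dist(V,W)=\|\pi_V-\pi_W\|$. Recall that a $G_\delta$ set is a countable intersection of open sets, and a $G_{\delta\sigma}$ set is a countable union of $G_\delta$ sets. The following is our main theorem.

\begin{thm}\label{main}
Let $1\leq k<d$ and $\phi\colon G(k,d)\to[0,k]$. The following are equivalent.
\begin{enumerate}
\item[(a)] The set $\{V:\phi(V)\geq s\}$ is $G_\delta$ for every $s$.
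\item[(b)] There is a non-empty set $F\subseteq\R^d$ with $\ad\pi_VF=\phi(V)$ for all $V\in G(k,d)$.
\item[(c)] There is a countable compact set $F\subset\R^d$ with $\ad F=0$ and $\ad\pi_VF=\phi(V)$ for all $V\in G(k,d)$.
\end{enumerate}
\end{thm}

Call such a function \emph{attainable}. The attainable functions lie strictly between the first two Baire classes.

\begin{cor}
Every function $G(k,d)\to[0,k]$ of Baire class $1$ is attainable. In particular, this holds for all upper and all lower semi-continuous functions. Every attainable function is of Baire class $2$. If $Q\subset G(k,d)$ is countable and dense, then the indicator function of the complement of $Q$ is attainable, but that of $Q$ is not.
\end{cor}

\begin{proof}
A function is of Baire class $1$, respectively $2$, precisely when the preimages of open sets are $F_\sigma$, respectively $G_{\delta\sigma}$; see \cite[Section 24]{kechris}. The complement of $Q$ is $G_\delta$, while $Q$ is not, by the Baire category theorem.
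\end{proof}

In particular $V\mapsto\ad\pi_VF$ is Borel measurable, as asked in \cite[Question 17.8.3]{book}. For compact sets this can also be deduced from Fraser's result \cite{fraserbaire} that the Assouad dimension is of Baire class $2$ in the Hausdorff metric. The substance of Theorem \ref{main} is that (a) implies (c). We prove this in a stronger form, in which one set has prescribed projections of all ranks at once. Since $\R^d\in G(d)$, the dimension of $F$ itself is among the prescribed values.

\begin{thm}\label{allranks}
Let $\phi\colon G(d)\to[0,d]$ satisfy $\phi(V)\leq\dim V$ and
\begin{equation}\label{monotone}
\phi(W)\ \geq\ \min\{\dim W,\phi(V)\}\qquad\text{whenever }W\subseteq V.
\end{equation}
If $\{\phi\geq s\}$ is $G_\delta$ for every $s$, then there is a countable compact set $F\subset\R^d$ with $\ad\pi_VF=\phi(V)$ for all $V\in G(d)$.
\end{thm}

Condition \eqref{monotone} says that \eqref{lower} holds without exception for $F$ and for each of its projections. Up to the exceptions which \eqref{lower} permits, we can therefore describe how $\ad F$ and $\phi$ are related.

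\begin{cor}\label{joint}
Let $\phi\colon G(k,d)\to[0,k]$ satisfy \textup{(a)} and let $\alpha\in[0,d]$.
\begin{enumerate}
\item[(i)] If $\phi\geq\min\{k,\alpha\}$, then there is a countable compact set $F$ with $\ad F=\alpha$ and $\ad\pi_VF=\phi(V)$ for all $V\in G(k,d)$.
\item[(ii)] There is a compact set $F$ with $\ad F=\alpha$ and $\ad\pi_VF=\phi(V)$ for almost all $V$ if and only if $\phi(V)\geq\min\{k,\alpha\}$ for almost all $V$. In the plane, the same holds with `all but countably many' in place of `almost all'.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), put $\phi(V)=\dim V$ when $\dim V<k$ and $\phi(V)=\min\{\dim V,\alpha\}$ when $\dim V>k$, and apply Theorem \ref{allranks}. In (ii), necessity is given by \eqref{lower} and Wu's theorem. For sufficiency apply (i) to $\max\{\phi,\min\{k,\alpha\}\}$.
\end{proof}

Wu \cite{wu} noted that the exceptional directions of a self-similar set can be dense. We show that countability is the only restriction on the exceptional set.

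\begin{thm}\label{exceptional}
Let $0<\alpha<2$ and $E\subseteq G(1,2)$. There is a compact set $F\subset\R^2$ with $\ad F=\alpha$ and
\[
\big\{V\in G(1,2):\ad\pi_VF<\min\{1,\alpha\}\big\}\ =\ E
\]
if and only if $E$ is at most countable.
\end{thm}

For the quasi-Assouad dimension the answer lies one level higher in the Borel hierarchy, and the value $0$ plays a special role.

\begin{thm}\label{quasi}
Let $1\leq k<d$.
\begin{enumerate}
\item[(i)] A function $\psi\colon G(k,d)\to(0,k]$ has the form $V\mapsto\qad\pi_VF$ for a compact set $F\subset\R^d$ if and only if
\begin{equation}\label{qcond}
\inf\psi>0\quad\text{and}\quad\{\psi>s\}\text{ is }G_{\delta\sigma}\text{ for every }s.
\end{equation}
\item[(ii)] A function $\psi\colon G(1,d)\to[0,1]$ has this form if and only if there is a subspace $H\subseteq\R^d$ such that $\psi(V)=0$ for $V\perp H$, $\psi(V)=\psi(\pi_HV)$ for all other $V$, and the restriction of $\psi$ to the lines in $H$ (if any) satisfies \eqref{qcond}.
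\end{enumerate}
\end{thm}

Thus in the plane the functions which occur are those satisfying \eqref{qcond}, together with those which vanish at one line and are constant elsewhere. Theorem \ref{quasi} rests on the following construction, which also controls the Assouad spectrum.

\begin{thm}\label{spectrum}
Let $1\leq k<d$, let $\Gamma\subseteq G(k,d)$ be a $G_\delta$ set, and let $0<\eps<s<k$ with $\eps\leq1/2$. There are a compact set $F\subset\R^d$ with $\ubd F\leq\eps$ and a constant $\kappa>0$ such that, for all $\theta\in(0,1)$,
\begin{align*}
\min\Big\{s,\ \eps+\frac{\kappa\theta}{1-\theta}\Big\}\ \leq\ \as\pi_VF\ &\leq\ \qad\pi_VF\ =\ s&&\text{if }V\in\Gamma,\\
\as\pi_VF\ &\leq\ \qad\pi_VF\ \leq\ \eps&&\text{if }V\in G(k,d)\setminus\Gamma.
\end{align*}
\end{thm}

The question closing \cite[Section 2]{FFK} is whether the Assouad spectrum of bounded planar sets obeys a Marstrand theorem. Taking $\Gamma$ to be half of the circle $G(1,2)$ shows that it does not. Indeed, for this one compact set there is no $\theta$ such that $\as\pi_VF$ is almost surely constant.

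\section{Construction of $F$ and proofs of Theorems \ref{main} and \ref{allranks}}

We take two ideas from \cite{FK}. The first is to hide a finite approximation of a Cantor set by moving its points lacunary distances along the kernel of a projection. The second is to place countably many such pieces along a curve. The main new ingredient is Lemma \ref{lift}, which controls every projection of a piece with constants independent of the piece. It replaces the passage to a limiting direction, which is the step in \cite{FK} that requires semi-continuity.

\subsection{Some preliminaries: aspect ratios and necessity}\label{prelim}

For a finite set $A$, let $\Delta(A)$ be the ratio of the largest to the smallest distance between distinct points of $A$, with $\Delta(A)=1$ for a singleton. For $E\subseteq\R^d$ and $t\geq0$ put
\[
h_t(E)\ =\ \sup\big\{\#A\cdot\Delta(A)^{-t}:A\subseteq E\text{ finite and non-empty}\big\}.
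\]
This is monotone in $E$, invariant under similarities, non-increasing in $t$, and at most $\#E$. Since $\Delta$ is monotone, $h_t(E\cup E')\leq h_t(E)+h_t(E')$. We use the classical formula
\begin{equation}\label{hformula}
\ad E\ =\ \inf\{t>0:h_t(E)<\infty\};
\end{equation}
see \cite{luukkainen}. To verify it, call a set \emph{$r$-separated} if its points have mutual distances greater than $r$. A maximal $r$-separated subset of $B(x,R)\cap E$ has $\Delta\leq2R/r$ and provides a cover by $r$-balls. Conversely, a ball of radius $r/2$ contains at most one point of an $r$-separated set.

\begin{proof}[Proof that \textup{(b)} implies \textup{(a)} in Theorem \ref{main}]
Every finite subset of $\pi_VF$ is the injective image of a finite set $A\subseteq F$. For fixed $A$, the condition that $\pi_V$ is injective on $A$ and $\#A>C\Delta(\pi_VA)^t$ is open in $V$. Hence $\{V:h_t(\pi_VF)\leq C\}$ is closed. By \eqref{hformula}, the set $\{\phi<s\}$ is the union of these closed sets over rational $t\in(0,s)$ and integers $C$.
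\end{proof}

Clearly (c) implies (b). The remaining implication is Corollary \ref{joint}(i) with $\alpha=0$, so it is enough to prove Theorem \ref{allranks}.

In this section $C_t$ denotes a constant depending only on $t$ and $d$. Call a finite set $A=\{w_1,\dots,w_m\}$ of non-zero vectors \emph{lacunary} if it can be ordered so that $|w_i|\geq2|w_{i+1}|$. When $m\geq2$ we have $|w_1-w_2|\geq|w_1|/2$ and $|w_{m-1}-w_m|\leq2^{3-m}|w_1|$. Subsets of lacunary sets are lacunary, and therefore
\begin{equation}\label{lacunary}
\#A\ \leq\ 4+\log_2\Delta(A)\qquad\text{and}\qquad h_t(A)\ \leq\ C_t\quad(t>0).
\end{equation}

\subsection{The finite pieces}

We begin with finite models of an $s$-dimensional set, all of whose linear images are uniformly at most $s$-dimensional.

\begin{lma}\label{model}
For $s\in(0,d]$ and $n\geq1$ there is a set $Y=Y_n(s)\subset\R^{\lceil s\rceil}$ such that $2^{ns-1}\leq\#Y\leq2^{nd}$, $\Delta(Y)\leq\sqrt d\,2^n$, and $h_s(LY)\leq C$ for every linear map $L\colon\R^{\lceil s\rceil}\to\R^d$. Here $C$ depends only on $d$.
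\end{lma}

\begin{proof}
Write $s=m+\sigma$ with $m$ an integer and $\sigma\in(0,1]$, and put $c=2^{-1/\sigma}$. Let $K\subseteq[0,1]$ be the attractor of $x\mapsto cx$ and $x\mapsto cx+1-c$. Let $K'$ consist of the left endpoints of its construction intervals of level $\lfloor n\sigma\rfloor$; these intervals have length at least $2^{-n}$. The set
\[
Y\ =\ \big(2^{-n}\mathbb{Z}\cap[0,1)\big)^m\times K'
\]
has the first two properties.

For $0<r<R$, a subset of $K$ of diameter at most $R$ can be covered by $12(R/r)^\sigma$ sets of diameter at most $r$. Indeed, we may assume $R\leq1$ and choose $j,l$ with $c^{j+1}<R\leq c^j$ and $c^l\leq r<c^{l-1}$. The subset meets at most three intervals of level $j$, and so at most $3\cdot2^{l-j}\leq12(R/r)^\sigma$ of level $l$.

Now $LY\subseteq H+Kw$, where $H=L(\R^m\times\{0\})$ and $w$ is the component of $L(0,\dots,0,1)$ orthogonal to $H$. Let $A\subseteq LY$ have largest distance $R$ and smallest distance $r$. Its components in $H$ and in $Kw$ can be covered by $O((R/r)^m)$ and $24(R/r)^\sigma$ sets of diameter at most $r/2$, respectively. The product of two such sets contains at most one point of $A$, so $\#A\leq C(R/r)^s$.
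\end{proof}

\begin{lma}\label{lift}
Let $V\in G(d)$, let $Y\subset V$ be finite, and let $b>0$. There is a set $P\subset\R^d$, mapped bijectively onto $Y$ by $\pi_V$, such that for all $W\in G(d)$ and $t>0$,
\begin{enumerate}
\item[(i)] $h_t(\pi_WP)\leq3^th_t(\pi_WY)+C_t$;
\item[(ii)] $h_t(\pi_WP)\leq C_t$ if $\|\pi_W|_{V^\perp}\|\geq b$.
\end{enumerate}
\end{lma}

\begin{proof}
If $V=\R^d$, take $P=Y$. Otherwise let $q=\dim V^\perp$ and $Y=\{y_1,\dots,y_N\}$. Choose unit vectors $u_1,\dots,u_N\in V^\perp$ such that any $q$ of them with distinct indices form a basis. For each such basis, the maximum of $|Lu_i|$ over its members is a norm on the linear maps $L\colon V^\perp\to\R^d$. Hence there is $\kappa\in(0,1]$ such that, for every $L$, fewer than $q$ indices satisfy $|Lu_i|<\kappa\|L\|$.

For each set $J$ of $d+2$ indices, fix an affine dependence
\begin{equation}\label{affine}
\sum_{i\in J}a_iy_i=0,\qquad\sum_{i\in J}a_i=0,\qquad\max_{i\in J}|a_i|=1.
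\end{equation}
Let $\eta\in(0,1]$ be a lower bound for the moduli of all the non-zero coefficients in these finitely many relations. Choose $\lambda$ so large that
\[
\eta\kappa\lambda\ \geq\ 4(d+2)\qquad\text{and}\qquad\kappa\lambda b\ \geq\ 2\max_i|y_i|,
\]
and let $P$ consist of the points $x_i=y_i+\lambda^iu_i$.

Fix $\pi=\pi_W$, and put $\beta=\|\pi|_{V^\perp}\|$ and $v_i=\lambda^i\pi u_i$. If $\beta=0$, then $\pi P=\pi Y$ and there is nothing to prove. Suppose that $\beta>0$, and discard the indices with $|\pi u_i|<\kappa\beta$. This changes $h_t(\pi P)$ by at most $d$. The remaining indices satisfy
\begin{equation}\label{growth}
|v_i|\ \geq\ \kappa\lambda|v_j|\ >\ 0\qquad\text{for }i>j.
\end{equation}
If $\beta\geq b$, then $|v_i|\geq2|y_i|$, and so $|v_i|/2\leq|\pi x_i|\leq3|v_i|/2$. Since $\kappa\lambda\geq6$, the points $\pi x_i$ form a lacunary set, and (ii) follows from \eqref{lacunary}.

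For (i), let $A$ be a set of at least two of the remaining points $\pi x_i$, with largest distance $R$ and smallest distance $r$. Choose one index for each point of $A$, and sort these indices by the size of $v_i$.

For the indices with $|v_i|\leq r/4$, the points $\pi y_i$ have mutual distances between $r/2$ and $3R/2$. There are therefore at most $h_t(\pi Y)(3R/r)^t$ such indices. By \eqref{growth}, at most $3+\log_2(R/r)$ indices satisfy $r/4<|v_i|\leq R$.

We claim that at most $d+1$ indices satisfy $|v_i|>R$. If not, take a set $J$ of $d+2$ of them. By \eqref{affine}, for any $j\in J$,
\[
\Big|\sum_{i\in J}a_iv_i\Big|\ =\ \Big|\sum_{i\in J}a_i(\pi x_i-\pi x_j)\Big|\ \leq\ (d+2)R.
\]
At least two coefficients are non-zero. If $p>p'$ are the two largest indices with non-zero coefficients, then \eqref{growth} gives
\[
\Big|\sum_{i\in J}a_iv_i\Big|\ \geq\ \eta|v_p|-(d+1)|v_{p'}|\ \geq\ (\eta\kappa\lambda-d-1)|v_{p'}|\ >\ (d+2)R.
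\]
This contradiction proves the claim. Adding the three counts gives (i).
\end{proof}

\subsection{Assembling the pieces}

Let $\gamma_d(u)=(u,u^2,\dots,u^d)$ be the moment curve.

\begin{lma}\label{glue}
Given non-empty finite sets $P_1,P_2,\ldots\subset\R^d$, there is a countable compact set $F$ such that, for all $W\in G(d)$,
\[
\ad\pi_WF\ =\ \inf\Big\{t>0:\sup_ih_t(\pi_WP_i)<\infty\Big\}.
\]
\end{lma}

\begin{proof}
Choose $r_i>0$ with $r_iP_i\subset B(0,4^{-i(d+1)})$, and put
\[
F_i\ =\ \gamma_d(4^{-i})+r_iP_i,\qquad F\ =\ \{0\}\cup\bigcup_iF_i.
\]
Fix $\pi=\pi_W$. Since $h_t(\pi F)\geq h_t(\pi P_i)$ for all $i$, the dimension is at least the stated infimum.

For the other inequality, suppose that $M=\sup_ih_t(\pi P_i)<\infty$. Let $e_p$ be the first standard basis vector with $\pi e_p\neq0$. Then $4^{ip}\pi x\to\pi e_p$ as $i\to\infty$, uniformly over $x\in F_i$. Hence there is $i_0$ such that points chosen from different sets $\pi F_i$, $i\geq i_0$, always form a lacunary set. By \eqref{lacunary}, a finite set $A\subseteq\bigcup_{i\geq i_0}\pi F_i$ meets at most $4+\log_2\Delta(A)$ of these sets, and so
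\[
\#A\ \leq\ \big(4+\log_2\Delta(A)\big)M\Delta(A)^t.
\]
The rest of $\pi F$ is finite, so $\ad\pi F\leq t$ by \eqref{hformula}.
\end{proof}

\subsection{Proof of Theorem \ref{allranks}}

We may assume that $\phi$ is not identically zero. For each $k\leq d$ and each rational $t\in(0,k]$, write $\{W\in G(k,d):\phi(W)<t\}$ as a countable union of compact sets. List all of these compact sets as $K_1,K_2,\dots$, and let $t_j$ be the rational belonging to $K_j$.

Let $n\geq1$ and let $V\in G(d)$ satisfy $\phi(V)>0$. If $t_j\leq\phi(V)$, then no $W\in K_j$ is contained in $V$, since \eqref{monotone} would give $\phi(W)\geq t_j$. By compactness there is $b=b(V,n)>0$ such that
\begin{equation}\label{avoid}
\|\pi_W|_{V^\perp}\|\ \geq\ b\qquad\text{whenever }W\in K_j,\ j\leq n\text{ and }t_j\leq\phi(V).
\end{equation}
Embed $Y_n(\phi(V))$ in $V$ by a linear isometry, and apply Lemma \ref{lift} with this $b$ to obtain a set $P_{V,n}$. Then
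\[
U_{V,n}\ =\ \big\{W\in G(d):\pi_W\text{ is injective on }P_{V,n}\text{ and }\Delta(\pi_WP_{V,n})<\sqrt d\,2^{n+1}\big\}
\]
is an open neighbourhood of $V$. For each $n$ and each rational $s>0$, use the Lindel\"of property to select countably many $V\in\{\phi\geq s\}$ whose neighbourhoods $U_{V,n}$ cover $\{\phi\geq s\}$. Let $F$ be the set given by Lemma \ref{glue} for the countable family of all selected pieces $P_{V,n}$. Fix $W\in G(d)$.

We first prove the lower bound. Let $0<t<s\leq\phi(W)$ with $s$ rational. For every $n$ there is a selected piece with $\phi(V)\geq s$ and $W\in U_{V,n}$, and it satisfies
\[
h_t(\pi_WP_{V,n})\ \geq\ 2^{ns-1}\big(\sqrt d\,2^{n+1}\big)^{-t}.
\]
This is unbounded in $n$. Hence $\ad\pi_WF\geq\phi(W)$.

For the upper bound we may assume that $\phi(W)<\dim W$. Take a rational $t$ with $\phi(W)<t\leq\dim W$, and choose $j$ with $W\in K_j$ and $t_j=t$. Every piece $P_{V,n}$ falls under one of three cases.
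\begin{itemize}
\item If $n<j$, then $h_t(\pi_WP_{V,n})\leq\#P_{V,n}\leq2^{jd}$.
\item If $\phi(V)\leq t$, then $h_t(\pi_WP_{V,n})\leq3^tC+C_t$, by Lemmas \ref{model} and \ref{lift}(i).
\item If $n\geq j$ and $\phi(V)>t$, then $h_t(\pi_WP_{V,n})\leq C_t$, by \eqref{avoid} and Lemma \ref{lift}(ii).
\end{itemize}
These bounds do not depend on $V$ or $n$, so $\ad\pi_WF\leq t$ by Lemma \ref{glue}. Letting $t$ decrease to $\phi(W)$ completes the proof. \hfill\qed

\section{The quasi-Assouad dimension: proofs of Theorems \ref{quasi} and \ref{spectrum}}

The sets in Theorem \ref{main}(c) have box dimension zero, so their projections have quasi-Assouad dimension zero. We now need a construction in which all distances at stage $n$ are only exponentially small in $n$. To achieve this we replace the lacunary sequences by thin Cantor sets on moment curves.

\subsection{Some preliminaries: separated sets, polynomials and trees}

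Define $h_t^r(E)$ in the same way as $h_t(E)$, but using only $r$-separated sets $A$. It is again subadditive in $E$, and $h_t^r\leq h_t$.

\begin{lma}\label{qformula}
A bounded set $E\subset\R^d$ satisfies $\qad E\leq t$ if and only if $\sup_{0<r<1}r^\eta h_t^r(E)<\infty$ for every $\eta>0$.
\end{lma}

\begin{proof}
We may assume that $E$ has diameter less than $1$. Suppose that $\qad E\leq t$, and choose $\theta$ with $(1-\theta)d\leq\eta$. Let $A\subseteq E$ have largest distance $R$ and smallest distance $r$. If $r\leq R^{1/\theta}$, then $\#A=O((R/r)^{t+\eta})$. Otherwise $\#A=O((R/r)^d)=O(r^{-(1-\theta)d})$. In both cases $\#A=O(\Delta(A)^tr^{-\eta})$, as required.

Conversely, the stated condition gives $N_r(B(x,R)\cap E)=O((R/r)^tr^{-\eta})$. When $r\leq R^{1/\theta}$ we have $r^{-\eta}\leq(R/r)^{\eta/(1-\theta)}$, and $\eta$ is arbitrary.
\end{proof}

The next lemma says that a polynomial curve is nearly a similarity on each of logarithmically many parts of a separated set. Write $\|p'\|=\max_{[0,1]}|p'|$.

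\begin{lma}\label{poly}
Let $p\colon\R\to\R^d$ be a polynomial of degree at most $d$, and let $T\subset[0,1]$ have mutual distances at least $\delta\in(0,1)$. Then $T$ can be split into at most $C\log(2/\delta)$ classes, on each of which
\[
\beta|u-v|\ \leq\ |p(u)-p(v)|\ \leq\ C\beta|u-v|
\]
for some $\beta$ with $C^{-1}\delta^{d-1}\|p'\|\leq\beta\leq\|p'\|$. Here $C$ depends only on $d$.
\end{lma}

\begin{proof}
We may assume that $p=(p_1,\dots,p_d)$ is not constant. Let $\Sigma$ be the set of real parts of the complex roots of those polynomials $p_i'$ and $p_i'\pm p_j'$ which are not identically zero. Its cardinality is bounded in terms of $d$. Each of the at most $3\#\Sigma$ points of $T$ within distance $\delta$ of $\Sigma$ forms its own class, with $\beta=\|p'\|$.

Cut $[0,1]$ at the points $\sigma\pm2^l\delta$, where $\sigma\in\Sigma$ and $l\geq0$. This produces $O(\log(2/\delta))$ closed intervals, and we group the other points of $T$ accordingly. Let $I$ be an interval containing one of these points. Then $\dist(I,\Sigma)\geq\delta$, and for each of the roots $z$ the quantity $|u-z|$ varies by a factor of at most $2$ over $u\in I$. The polynomials $p_i'\pm p_j'$ do not change sign on $I$, so one coordinate $p_i'$ has the largest modulus throughout $I$. It has no zero in $I$ and varies by a factor of at most $2^{d-1}$. The two-sided estimate follows with $\beta=\min_I|p_i'|$.

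Finally, for $u\in I$ and $v\in[0,1]$, each root satisfies $|v-z|\leq(2/\delta)|u-z|$. Hence $|p_j'(v)|\leq(2/\delta)^{d-1}|p_j'(u)|$ for all $j$, which gives the lower bound on $\beta$.
\end{proof}

Let $\Lambda=\{0,1\}^k$, and let $\Lambda^\infty$ be the set of infinite words $w=w_0w_1\cdots$ over $\Lambda$. Write $w|n=w_0\cdots w_{n-1}$, write $w\wedge w'$ for the longest common prefix of two words, and write $|u|$ for the length of a finite word.

\begin{lma}\label{tree}
Let $\Omega\subseteq\Lambda^\infty$, $x\colon\Omega\to\R^d$, $t>0$ and $K\geq1$. Let $D\geq0$ be a function on the prefixes of words in $\Omega$, with $D(u')\leq2^{-k/t}D(u)$ whenever $u'$ extends $u$ by one letter. If
\[
K^{-1}D(w\wedge w')\ \leq\ |x(w)-x(w')|\ \leq\ KD(w\wedge w')
\]
for all distinct $w,w'\in\Omega$, then $h_t(x(\Omega))\leq2^kK^{2t}$.
\end{lma}

\begin{proof}
Let $A\subseteq x(\Omega)$ be finite with at least two points, and choose one word for each point. Let $u$ be the shortest and $u'$ a longest of the prefixes $w\wedge w'$ formed from distinct chosen words, and put $l=|u'|-|u|$. All chosen words begin with $u$ and are distinguished by their first $|u'|+1$ letters, so $\#A\leq2^{k(l+1)}$. On the other hand, $\Delta(A)\geq K^{-2}D(u)/D(u')\geq K^{-2}2^{kl/t}$.
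\end{proof}

\subsection{Construction of $F$ for Theorem \ref{spectrum}}

In this subsection and the next, $\lesssim$ and $\approx$ denote one-sided and two-sided estimates up to constants depending only on $d,k,s,\eps$. We take $n\geq n_0$, where $n_0$ is sufficiently large in terms of the same parameters.

We first find sets $\Gamma_n\subseteq G(k,d)$ such that
\begin{equation}\label{layers}
\begin{aligned}
W\in\Gamma\ &\Longrightarrow\ W\in\Gamma_n\text{ for infinitely many }n,\\
W\notin\Gamma\ &\Longrightarrow\ \dist(W,\Gamma_n)\geq2^{-n}\text{ for all large }n.
\end{aligned}
\end{equation}
The distance to the empty set is taken to be infinite. Write the complement of $\Gamma$ as an increasing union of closed sets $K_j$, put $f_j=\min\{2^{-j},\dist(\cdot,K_j)\}$, and let
\[
\Gamma_n\ =\ \{V\in G(k,d):2^{-n}\leq f_j(V)<2^{1-n}\text{ for some }j\}.
\]
If $W\in\Gamma$, then the numbers $f_j(W)$ are positive and tend to zero, which gives the first implication. If $W\notin\Gamma$, then only finitely many of them are non-zero, so for large $n$ each is either $0$ or at least $3\cdot2^{-n}$. The second implication follows because each $f_j$ is $1$-Lipschitz.

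Put $c=2^{-k/s}$ and $\rho=2^{-k/\eps}$, so that $\rho<c<1/2$ and $\rho\leq2^{-k-1}$. Fix a bijection $\iota\colon\Lambda\to\{0,\dots,2^k-1\}$. For a finite or infinite word $w$, let
\[
\tau(w)\ =\ 2^{-k}\sum_l\iota(w_l)\rho^l\ \in\ [0,1].
\]
Distinct words of the same length satisfy $|\tau(w)-\tau(w')|\approx\rho^{|w\wedge w'|}$. In particular, the Cantor set $Z=\tau(\Lambda^\infty)$ has $h_\eps(Z)\lesssim1$ by Lemma \ref{tree}.

Fix $n\geq n_0$ with $\Gamma_n\neq\emptyset$. For $w\in\Lambda^\infty$ define
\[
y(w)\ =\ \sum_{l<n}c^lw_l+c^n\tau(w_nw_{n+1}\cdots)e_1\ \in\ \R^k.
\]
Since $c<1/2$, we have
\begin{equation}\label{ydist}
|y(w)-y(w')|\ \approx\ g_{|w\wedge w'|},\qquad\text{where}\quad
g_l=\begin{cases}c^l&\text{if }l\leq n,\\ c^n\rho^{l-n}&\text{if }l\geq n.\end{cases}
\end{equation}
Put
\[
a=\rho^{(d+1)n},\qquad m=Mn,\qquad b=\rho^{(d+1)m}.
\]
Here the integer $M=M(d,k,\eps)$ is so large that every subset of $G(k,d)$ has an $a\rho^n$-dense subset with at most $2^{km}$ elements. This is possible because $G(k,d)$ is a bounded subset of a finite-dimensional normed space. List such a subset of $\Gamma_n$, with repetitions if necessary, as $(V_\xi)_{\xi\in\Lambda^m}$. Choose linear isometries $I_\xi\colon\R^k\to V_\xi$ and $J_\xi\colon\R^{d-k}\to V_\xi^\perp$. For $\xi\in\Lambda^m$ and $w\in\Lambda^\infty$, define
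\[
z_\xi(w)\ =\ J_\xi\gamma_{d-k}(\tau(w|n))+aI_\xi y(w),\qquad
x(\xi w)\ =\ \gamma_d(\tau(\xi))+bz_\xi(w).
\]
The sets $Q_n=x(\Lambda^\infty)$ are compact and uniformly bounded. Finally, with $\lambda=\rho^{M+2}$, let
\[
F\ =\ \{0\}\cup\bigcup_{n\geq n_0,\ \Gamma_n\neq\emptyset}\lambda^nQ_n.
\]
This is a compact set.

\subsection{Proof of Theorem \ref{spectrum}}

The set $Q_n$ is a union of $2^{k(M+1)n}$ similar copies of $Z$, each lying on a line and having similarity ratio at most $1$. Therefore, for $0<r<1$,
\[
N_r(F)\ \lesssim\ 1+\sum_{\lambda^n\geq r}2^{k(M+1)n}(\lambda^n/r)^\eps\ \lesssim\ r^{-\eps},
\]
and so $\ubd F\leq\eps$. The same description shows that $h_\eps(\pi_WQ_n)<\infty$ for all $W$ and $n$.

Fix $W\in G(k,d)$ and $\pi=\pi_W$. We claim that
\begin{equation}\label{Qbound}
h_s(\pi Q_n)\ \lesssim\ n^2,\qquad\text{and}\qquad h_\eps(\pi Q_n)\ \lesssim\ n^2\quad\text{if }\dist(W,\Gamma_n)\geq2^{-n}.
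\end{equation}
To prove this, first fix $\xi$ and let $p=\pi J_\xi\gamma_{d-k}$. The vectors $\gamma_{d-k}'(u)$, $u\in[0,1]$, span $\R^{d-k}$, so equivalence of norms gives
\[
\|p'\|\ \approx\ \|\pi|_{V_\xi^\perp}\|\ =\ \dist(W,V_\xi).
\]
The equality holds because both sides are the sine of the largest principal angle between $W$ and $V_\xi$. Apply Lemma \ref{poly} to $p$ and $T=\tau(\Lambda^n)$, with $\delta\approx\rho^n$. This splits $\Lambda^\infty$, according to the first $n$ letters, into $\lesssim n$ classes. Each class has a constant $\beta$ with $\rho^{(d-1)n}\dist(W,V_\xi)\lesssim\beta\lesssim1$. For distinct $w,w'$ and $l=|w\wedge w'|$, write
\begin{equation}\label{split}
\begin{gathered}
\pi z_\xi(w)-\pi z_\xi(w')\ =\ v_1+v_2,\\
v_1=p(\tau(w|n))-p(\tau(w'|n)),\qquad v_2=a\pi I_\xi(y(w)-y(w')).
\end{gathered}
\end{equation}
If $l\geq n$, then $v_1=0$. If $l<n$ and the words are in the same class, then $|v_1|\approx\beta\rho^l$.

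Suppose first that $\dist(W,V_\xi)\geq2^{-n}$. Then $\beta\rho^n\gtrsim2^{-n}\rho^{dn}\geq2^na$, while $|v_2|\lesssim a$. Since $n$ is large, within a class we have $|v_1+v_2|\approx D_l$, where
\[
D_l=\beta\rho^l\quad(l<n),\qquad D_l=a|\pi I_\xi e_1|g_l\quad(l\geq n).
\]
These numbers satisfy $D_{l+1}\leq\rho D_l$ for all $l$.

Suppose instead that $\dist(W,V_\xi)<2^{-n}$. Then $\pi$ shrinks vectors in $V_\xi$ by a factor of at most $2$, so $|v_2|\approx ag_l$ by \eqref{ydist}. Within a class, $|v_1|/|v_2|\approx(\beta/a)(\rho/c)^l$ for $l<n$. Hence there is a set of $\lesssim1$ values of $l$ outside which one of $|v_1|,|v_2|$ is at least twice the other. Subdivide the class according to the letters in those positions. There are still $\lesssim n$ classes, and within each of them $|v_1+v_2|\approx D_l$, where
\[
D_l=\max\{\beta\rho^l,ac^l\}\quad(l<n),\qquad D_l=ag_l\quad(l\geq n).
\]
These numbers satisfy $D_{l+1}\leq cD_l$ for all $l$.

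In either case, label the classes $\Omega_{\xi,i}$ with $1\leq i\lesssim n$, allowing empty classes. Denote the associated numbers by $D_l^{\xi,i}$, and note that $D_0^{\xi,i}\lesssim1$.

Next apply Lemma \ref{poly} to $\pi\gamma_d$ and $\tau(\Lambda^m)$. Since $\|\pi\gamma_d'\|\approx1$, this splits $\Lambda^m$ into $\lesssim n$ classes $\Xi$, each with a constant $\beta'\gtrsim\rho^{(d-1)m}$. Thus $b\lesssim\rho^m\cdot\beta'\rho^m$, so the terms $b\pi z_\xi(w)$ are negligible when we compare words with different $\xi\in\Xi$. It follows that on the set
\[
\Omega\ =\ \{\xi w:\xi\in\Xi,\ w\in\Omega_{\xi,i}\}
\]
the map $\pi\circ x$ satisfies the two-sided estimate of Lemma \ref{tree}, with $K\lesssim1$ and
\[
D(u)=\beta'\rho^{|u|}\quad(|u|<m),\qquad D(\xi u)=bD_{|u|}^{\xi,i}\quad(\xi\in\Xi).
\]
Adding a letter multiplies $D$ by at most $c$, and by at most $\rho$ if $\dist(W,\Gamma_n)\geq2^{-n}$. There are $\lesssim n^2$ such sets $\Omega$ and they cover $\Lambda^\infty$. Lemma \ref{tree} now gives \eqref{Qbound}.

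For $0<r<1$ and $t\in\{\eps,s\}$ we have
\[
h_t^r(\pi F)\ \lesssim\ 1+\sum_{\lambda^n\geq r}h_t(\pi Q_n).
\]
By \eqref{Qbound} and \eqref{layers}, this is $O(\log^3(2/r))$ when $t=s$, and also when $t=\eps$ and $W\notin\Gamma$. In the latter case the constant may depend on $W$. Lemma \ref{qformula} yields both upper bounds in the theorem.

It remains to prove the lower bound. Let $W\in\Gamma$, and let $n$ be one of the infinitely many integers with $W\in\Gamma_n$. Choose $\xi$ with $\dist(W,V_\xi)\leq a\rho^n$. In \eqref{split}, for arbitrary distinct words, we then have $|v_2|\approx ag_l$, while $|v_1|\lesssim a\rho^n$ if $l<n$ and $v_1=0$ otherwise. Since $(\rho/c)^n$ is small, $|v_1+v_2|\approx ag_l$. So $\pi F$ contains points indexed by $\Lambda^\infty$ with mutual distances $\approx Rg_{|w\wedge w'|}$, where
\[
R\ =\ \lambda^nab\ =\ 2^{-M'n}
\]
and $M'>0$ does not depend on $n$.

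Put $r=R^{1/\theta}$, and let $l$ be the largest integer with $g_l\geq r/R$. Taking one word with each prefix of length $l$ gives $2^{kl}$ points of $\pi F$ whose mutual distances are $\gtrsim r$ and $\lesssim R$. Using $g_{l+1}<r/R$, and treating $l<n$ and $l\geq n$ separately, we obtain
\[
\sup_{v\in\pi F}N_r\big(B(v,R)\cap\pi F\big)\ \gtrsim\ 2^{kl}\ \gtrsim\ \min\big\{(R/r)^s,\ c^{-n(s-\eps)}(R/r)^\eps\big\}.
\]
Since $R/r=2^{M'n(1-\theta)/\theta}$, this is the required bound on $\as\pi F$, with $\kappa=k(s-\eps)/(sM')$. Letting $\theta\to1$ gives $\qad\pi F\geq s$. \hfill\qed

\subsection{Proof of Theorem \ref{quasi}}

We begin with necessity. Let $F$ be compact and $\psi(V)=\qad\pi_VF$. As in Section \ref{prelim}, each set $\{V:h_s^r(\pi_VF)\leq C\}$ is closed. By Lemma \ref{qformula}, for $s\geq0$,
\[
\{\psi\leq s\}\ =\ \bigcap_{j=1}^\infty\ \bigcup_{C=1}^\infty\ \bigcap_{0<r<1}\{V:h_s^r(\pi_VF)\leq Cr^{-1/j}\},
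\]
and so $\{\psi>s\}$ is $G_{\delta\sigma}$.

For $e\in\R^d$, write $e\cdot F=\{e\cdot x:x\in F\}$ and $f(e)=\ubd(e\cdot F)$. The function $f$ is subadditive and invariant under multiplication by non-zero scalars. Hence $f\leq d\eps$ on the span of $\{f<\eps\}$. These spans decrease as $\eps\to0$, so they equal a fixed subspace $U$ for all small $\eps$. Therefore $f=0$ on $U$, and $f\geq\eps$ outside $U$ for some $\eps>0$. If $V\subseteq U$, then $\ubd\pi_VF=0$, and $\psi(V)=0$ by Lemma \ref{qformula}. Otherwise $\psi(V)\geq\ubd\pi_VF\geq\eps$. This proves necessity in (i).

For (ii), take $H=U^\perp$. Given $u\in U$ and $\eta>0$, split $F$ into $O(r^{-\eta})$ parts on each of which $u\cdot x$ varies by at most $r/2$. Within a part, replacing $e$ by $e+u$ multiplies any distance $|e\cdot(x-x')|>r$ by a factor between $1/2$ and $3/2$. Thus
\[
h_t^r(e\cdot F)\ \leq\ O(r^{-\eta})\,3^t\,h_t^{r/2}\big((e+u)\cdot F\big).
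\]
By Lemma \ref{qformula} and symmetry, $\qad(e\cdot F)$ depends only on $\pi_He$. This proves necessity in (ii).

Now suppose that $\psi$ satisfies \eqref{qcond}, and fix $\eps\in(0,1/2]$ with $\eps<\inf\psi$. For each rational $s\in(\eps,k)$, write $\{\psi>s\}$ as a countable union of $G_\delta$ sets. List all of these sets as $E_1,E_2,\dots$, with corresponding rationals $s_j$. Then
\[
\psi(V)\ =\ \sup\{s_j:V\in E_j\}.
\]
Let $F_j$ be given by Theorem \ref{spectrum} for the set $E_j$ and the exponents $\eps/j<s_j$. Since $\ubd F_j\leq\eps/j$, we may scale $F_j$ down so that $F_j\subset B(0,2^{-j})$ and, for all $r\in(0,1)$, its $r$-separated subsets have at most $r^{-2\eps/j}$ points. The projections of $F_j$ inherit this bound. Let $F=\{0\}\cup\bigcup_jF_j$. This set is compact, and $\qad\pi_VF\geq\psi(V)$ by monotonicity.

For the reverse inequality put $t=\psi(V)$, and note that $\qad\pi_VF_j\leq t$ for every $j$. The sets $F_j$ with $j>\log_2(2/r)$ lie in $B(0,r/2)$. Hence, for any fixed $J$,
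\[
h_t^r(\pi_VF)\ \leq\ 1+\sum_{j\leq J}h_t^r(\pi_VF_j)+r^{-2\eps/J}\log_2(2/r).
\]
As $J$ is arbitrary, Lemma \ref{qformula} gives $\qad\pi_VF\leq t$. This completes (i).

For sufficiency in (ii), choose a compact set $F\subset H$ which realises $\psi$ on the lines in $H$. Such a set is provided by (i) if $\dim H\geq2$, by a self-similar Cantor set or an interval if $\dim H=1$, and by a point if $H=\{0\}$. Then $\pi_VF$ is a point when $V\perp H$, and is otherwise similar to the projection of $F$ onto $\pi_HV$. \hfill\qed

\section{Exceptional directions: proof of Theorem \ref{exceptional}}

Necessity is Wu's theorem \cite{wu}. For sufficiency, choose distinct lines $V_1,V_2,\dots$ which include all members of $E$, and let $v_i$ be a unit vector in $V_i$. It is enough to find a compact set $F$ with
\begin{equation}\label{drop}
\ad F=\alpha\qquad\text{and}\qquad\ad(v_i\cdot F)<\min\{1,\alpha\}\quad\text{for all }i.
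\end{equation}
Indeed, the complement of $E$ is $G_\delta$, so Theorem \ref{main}(c) provides a set $F'$ realising its indicator function. By finite stability of the Assouad dimension, $F\cup F'$ is then as required.

Given integers $1=q_1<q_2<\cdots$, each dividing the next, let $j(m)$ be the largest $j$ such that $q_j$ divides $m$. The set $\{m\geq1:j(m)=j\}$ is periodic, with density $\delta_j=q_j^{-1}-q_{j+1}^{-1}>0$. In both constructions below, step $m$ serves the line $V_{j(m)}$.

\subsection{The case $1\leq\alpha<2$}

Take $q_j=2^{j-1}$ and an integer $M$ such that $N=M^2-18M\geq M^\alpha$. Choose $n_m\in\{1,N\}$ successively so that $M^{\alpha m}\leq n_1\cdots n_m\leq NM^{\alpha m}$ for all $m$. Start with the unit square. At step $m$, divide each remaining square, of side $r=M^{1-m}$, into $M^2$ equal closed squares. Keep $n_m$ of them which avoid
\[
\{x:v_{j(m)}\cdot x\in r\mathbb{Z}+[0,r/M]\}.
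\]
This is possible because the parent square meets at most three of these strips and, by comparing areas, each strip meets at most $6M$ of the small squares.

The limit set $F$ is Ahlfors $\alpha$-regular, so $\ad F=\alpha$. For each $i$, the set $v_i\cdot F$ avoids $r\mathbb{Z}+[0,r/M]$ for all $r$ in a geometric sequence tending to zero. It is therefore uniformly porous, and uniformly porous subsets of $\R$ have Assouad dimension less than $1$ \cite[Theorem 5.2]{luukkainen}. This proves \eqref{drop}.

\subsection{The case $0<\alpha<1$}

Here we create exact overlaps in the chosen projections while avoiding near overlaps. Let $u_j$ be a unit vector orthogonal to $v_j$. Put $\sigma_1=1$ and $\sigma_j=\min_{i<j}|v_i\cdot u_j|$ for $j\geq2$. Since $|v_i\cdot u_j|=|v_j\cdot u_i|$, we have $|v_i\cdot u_j|\geq\sigma_i\sigma_j$ whenever $i\neq j$.

Choose the $q_j$ so that $\sum_jq_j^{-1}\log(1/\sigma_j)<\infty$, and put $\mu=\sum_j\delta_j\log(1/\sigma_j)$. Since $\alpha<1$, there is an integer $N\geq2$ such that $\rho=e^\mu N^{-1/\alpha}\leq1/(8N)$. Define $r_1=1$ and $r_{m+1}=\rho\sigma_{j(m)}r_m$. Then
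\begin{equation}\label{scales}
r_n^{1/n}\to N^{-1/\alpha}\qquad\text{and}\qquad r_{m+n}/r_m\ \leq\ C_\eta e^{\eta n}N^{-n/\alpha}
\end{equation}
for all $\eta>0$, $m\geq1$ and $n\geq0$. The limit follows from dominated convergence, since $j(m)=j$ for at most $n/q_j$ integers $m\leq n$. The inequality follows by retaining the factors $\sigma_j$ for finitely many $j$ and using periodicity.

Put $c_i=2^{-i}\sigma_i/(16N)$. We claim that there are numbers $\lambda_m\in[1,2]$ such that
\begin{equation}\label{nooverlap}
\Big|\sum_{p=m}^la_p\lambda_pr_p\,v_i\cdot u_{j(p)}\Big|\ \geq\ c_ir_{l+1}
\end{equation}
whenever $m\leq l$, $i\neq j(m)$, and the $a_p$ are integers with $|a_p|<N$ and $a_m\neq0$. These are closed conditions, so by compactness it suffices to satisfy those with $l\leq n$, for each fixed $n$. Choose $\lambda_n,\lambda_{n-1},\dots,\lambda_1$ in this order. The coefficient of $\lambda_m$ in \eqref{nooverlap} has modulus at least $\sigma_ir_{m+1}$. So each condition beginning at $m$ excludes an interval of values of $\lambda_m$ of length at most $2(c_i/\sigma_i)\rho^{l-m}$. The total length excluded is at most
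\[
\sum_{i\geq1}\sum_{l\geq m}(2N)^{l-m+1}\cdot\frac{2c_i}{\sigma_i}\rho^{l-m}\ \leq\ \frac13,
\]
and the claim follows. Let
\[
F\ =\ \Big\{\sum_{m\geq1}a_m\lambda_mr_mu_{j(m)}:a_m\in\{0,\dots,N-1\}\Big\}.
\]

Two points whose digits first differ in position $m$ are at distance between $r_m/2$ and $3Nr_m$. The limit in \eqref{scales} therefore gives $\ubd F\geq\alpha$. If the positions of first difference between points of a finite set $A\subset F$ have minimum $m$ and maximum $m+n$, then $\#A\leq N^{n+1}$ and $\Delta(A)\geq r_m/(6Nr_{m+n})$. The inequality in \eqref{scales} then gives $\ad F\leq\alpha$. Hence $\ad F=\alpha$.

Now fix $i$, and let $A\subset v_i\cdot F$ be finite, with largest distance $R$ and smallest distance $r$. For each point of $A$ fix an expansion $\sum_pa_p\lambda_pr_p\,v_i\cdot u_{j(p)}$. Choose $m,n\geq1$ such that
\[
3Nr_{m+1}<R\leq3Nr_m\qquad\text{and}\qquad3Nr_{m+n}<r\leq3Nr_{m+n-1}.
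\]
The partial sums over $p<m$ lie in an interval of length $9Nr_m$. By \eqref{nooverlap}, their distinct values are at least $c_ir_m$ apart, so there are at most $1+9N/c_i$ of them. Moreover, a point of $A$ is determined by the value of its partial sum over $p<m+n$, and the terms with $j(p)=i$ vanish. Hence $\#A=O(N^{(1-\delta_i)n})$, with a constant independent of $A$. On the other hand, $\Delta(A)\geq r_{m+1}/r_{m+n-1}$. Applying \eqref{scales} when $n\geq2$, we conclude that
\[
\ad(v_i\cdot F)\ \leq\ (1-\delta_i)\alpha\ <\ \alpha.
\]
This proves \eqref{drop} and the theorem. \hfill\qed

\section{Final remarks}

Theorem \ref{main} determines which functions are attainable, but some finer questions remain. Suppose that $\alpha=\ad F>0$ is prescribed as well. In the plane, Corollary \ref{joint} describes the possible functions up to a countable set, and Theorem \ref{exceptional} describes the possible exceptional sets. We have not determined which values can be taken on the exceptional set. These are subject to further restrictions. For example, if $V$ and $W$ are distinct lines, then $F$ embeds linearly in $\pi_VF\times\pi_WF$, and so $\phi(V)+\phi(W)\geq\alpha$. In particular, \eqref{monotone} cannot simply be deleted from Theorem \ref{allranks}.

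For the quasi-Assouad dimension, Theorem \ref{quasi} is complete for projections onto lines, and for $k\geq2$ it leaves out only the functions which have a zero. For the Assouad spectrum at a fixed $\theta$ we do not have a characterisation. Theorem \ref{spectrum} shows that any $G_\delta$ set can occur as a superlevel set, but the almost sure upper bounds in \cite{FFK} show that a full answer must also restrict the sizes of the values.

\begin{thebibliography}{99}

\bibitem{survey} K.~J. Falconer. Seventy years of fractal projections. Preprint, arXiv:2602.22002, 2026.

\bibitem{FFK} K.~J. Falconer, J.~M. Fraser and A.~K\"aenm\"aki. On the Marstrand projection theorem for the Assouad spectrum. Preprint, arXiv:2606.28830, 2026.

\bibitem{fraserbaire} J.~M. Fraser. Assouad type dimensions and homogeneity of fractals. \emph{Trans. Amer. Math. Soc.} 366 (2014), 6687--6733.

\bibitem{fraser} J.~M. Fraser. Distance sets, orthogonal projections, and passing to weak tangents. \emph{Israel J. Math.} 226 (2018), 851--875.

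\bibitem{book} J.~M. Fraser. \emph{Assouad Dimension and Fractal Geometry}. Cambridge Tracts in Mathematics 222, Cambridge University Press, 2020.

\bibitem{FK} J.~M. Fraser and A.~K\"aenm\"aki. Attainable values for the Assouad dimension of projections. \emph{Proc. Amer. Math. Soc.} 148 (2020), 3393--3405.

\bibitem{fraserorponen} J.~M. Fraser and T.~Orponen. The Assouad dimensions of projections of planar sets. \emph{Proc. Lond. Math. Soc.} 114 (2017), 374--398.

\bibitem{fraseryu} J.~M. Fraser and H.~Yu. New dimension spectra: finer information on scaling and homogeneity. \emph{Adv. Math.} 329 (2018), 273--328.

\bibitem{kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{luxi} F.~L\"u and L.-F. Xi. Quasi-Assouad dimension of fractals. \emph{J. Fractal Geom.} 3 (2016), 187--215.

\bibitem{luukkainen} J.~Luukkainen. Assouad dimension: antifractal metrization, porous sets, and homogeneous measures. \emph{J. Korean Math. Soc.} 35 (1998), 23--76.

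\bibitem{marstrand} J.~M. Marstrand. Some fundamental geometrical properties of plane sets of fractional dimensions. \emph{Proc. London Math. Soc.} (3) 4 (1954), 257--302.

\bibitem{mattila} P.~Mattila. Hausdorff dimension, orthogonal projections and intersections with planes. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 1 (1975), 227--244.

\bibitem{orponen} T.~Orponen. On the Assouad dimension of projections. \emph{Proc. Lond. Math. Soc.} 122 (2021), 317--351.

\bibitem{wu} M.~Wu. Projection theorems with countably many exceptions and applications to the exact overlaps conjecture. Preprint, arXiv:2503.21923, 2025.

\end{thebibliography}

\end{document}
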